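# Products of operators of restricted weak type, without a Coifman–Fefferman hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carro and Ombrosi proved restricted weak type bounds with $A_p^{\mathcal R}$ weights for products of operators satisfying a strengthened Coifman–Fefferman inequality, their condition (C). We remove this hypothesis: it suffices that each factor satisfy its own weighted restricted weak type bound. We also strengthen the conclusion, by allowing a Sawyer-type weight and arbitrary averages of products. We show that (C) is equivalent to the weak type $(1,1)$ for all $A_1$ weights, and that for sublinear operators this can be tested on characteristic functions. A sharpness example disproves a conjecture of Li, Ombrosi and Picardi.

## 1. Introduction

We work on $\mathbb R^n$, and $M$ is the Hardy–Littlewood maximal operator over open cubes. For $1\le q<\infty$ put
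$$
\|f\|_{L^{q,1}(w)}=\int_0^\infty w(\{|f|>t\})^{1/q}dt,\qquad 
[w]_{A_q^{\mathcal R}}=\sup_{E\subset Q}\frac{|E|}{|Q|}\Big(\frac{w(Q)}{w(E)}\Big)^{1/q}.
$$
Thus $A_1^{\mathcal R}=A_1$. A pair $(f,g)$ of nonnegative measurable functions *satisfies $(R_q)$* if
$$
\|g\|_{L^{q,\infty}(w)}\le\varphi([w]_{A_q^{\mathcal R}})\,\|f\|_{L^{q,1}(w)}\qquad\text{for all }w\in A_q^{\mathcal R}.
$$
Here $\varphi$ is nondecreasing, and it is the same for all pairs in a given family. An operator $T$ satisfies $(R_q)$ if the pairs $(|f|,|Tf|)$ do. For example, $M$ satisfies $(R_q)$ for every $q$ [KT].

Let $m\ge1$, $1\le p_j<\infty$, $1/p=\sum_{j=1}^m1/p_j$, $w_j\in A_{p_j}^{\mathcal R}$ and $\nu=\prod_jw_j^{p/p_j}$. We study the inequality
$$
\Big\|\frac{T_1f_1\cdots T_mf_m}{v}\Big\|_{L^{p,\infty}(\nu v^p)}\le C\prod_{j=1}^m\|f_j\|_{L^{p_j,1}(w_j)}.\tag{1}
$$
Even for $v=1$ it does not follow from Hölder's inequality, which fails for weak spaces with different weights [CR].

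### Previous results

For $T_j=M$, inequality (1) is known in the following cases:

- all $p_j=1$ and $v=1$ [LOPTT];
- all $p_j=1$ and $v\in A_\infty$ ([LOP] for $m=1$, [LOPi] in general);
- arbitrary $p_j$, with $w_jv^{p_j}\in A_\infty$ for every $j$ [PR].

For $v=1$ and $w_j\in A_\infty$, the conditions $w_j\in A_{p_j}^{\mathcal R}$ are necessary [CR].

Carro and Ombrosi [CO] proved (1) with $v=1$ when each $T_j$ satisfies the following condition. With $M_{1/2}g=(M|g|^{1/2})^2$, there is $0<q<\infty$ such that
$$
\int (M_{1/2}Tf)^q\,W\le\varphi([W]_{A_\infty})\int(Mf)^q\,W\qquad\text{for all }W\in A_\infty.\tag{C}
$$
(We omit the customary a priori proviso that the left side be finite.) For $m=1$ they also allow weights $v$ with $v,\,w_1v^p\in A_\infty$. They bound the constant in terms of weight characteristics on a subclass $\widehat A_{p_j,2}\subset A_{p_j}^{\mathcal R}$.

Restricted weak type extrapolation [CGS, BC, R, LLO] needs no condition like (C), but it loses either in the Lorentz index or in the class of weights. In particular, at $L^1$ it gives bounds for characteristic functions, and an additional approximability hypothesis is used to pass to general functions.

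### New results

**Theorem A.** *Let $(Z,\sigma)$ be a probability space. Let $f_j\ge0$ be measurable, let $g_{j,z}(x)\ge0$ be jointly measurable in $(z,x)$, and let $w_j\in A_{p_j}^{\mathcal R}$. Then*
$$
\Big\|\frac1v\int_Z g_{1,z}\cdots g_{m,z}\,d\sigma(z)\Big\|_{L^{p,\infty}(\nu v^p)}\le C\prod_{j=1}^m\|f_j\|_{L^{p_j,1}(w_j)}
$$
*in each of the following cases.*

1. *Every pair $(f_j,g_{j,z})$ satisfies $(R_{p_j})$, and $\nu v^p\in A_\infty$. This includes $v=1$.*
2. *Every pair $(f_j,g_{j,z})$ satisfies $(R_1)$, and either $v\in A_\infty$ or $\nu v^p\in A_\infty$.*

*The constant depends only on $n,m,p_j,\varphi$, and on upper bounds for $[w_j]_{A_{p_j}^{\mathcal R}}$ and for the $A_\infty$ characteristic in the hypothesis.*

**Theorem B.**

1. *For an arbitrary operator $T$, the following are equivalent:*
   - *$T$ satisfies $(R_1)$;*
   - *$T$ satisfies* (C);
   - *$\|Tf\|_{L^q(W)}\le\varphi_q([W]_{A_\infty})\|Mf\|_{L^q(W)}$ for all $0<q<\infty$ and $W\in A_\infty$, with $\varphi_q$ nondecreasing.*
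2. *Let $T$ be sublinear on the simple functions of bounded support. Suppose that, for some $q\ge1$, the pairs $(\chi_E,|T\chi_E|)$ with $E$ bounded satisfy $(R_q)$. Then $T$ satisfies $(R_1)$.*

Here sublinear means that $|T(f+h)|\le|Tf|+|Th|$ and $|T(cf)|=|c||Tf|$ a.e.

**Corollary C.** *Let $T_1,\dots,T_m$ be sublinear on $L_c^\infty$, and let each $T_j$ satisfy $(R_{q_j})$ for some $q_j\geq 1$. Then (1) holds for all exponents $p_j$, all $w_j\in A_{p_j}^{\mathcal R}$, and all $v$ such that $v\in A_\infty$ or $\nu v^p\in A_\infty$.*

Since (C) implies $(R_1)$, Theorem A contains the main theorem of [CO]. It improves that theorem in four ways.

- **The hypothesis is minimal.** In case 1, each factor needs only its own one-variable bound. For $p_j>1$ this is strictly weaker than (C) (Example 1). It cannot be weakened further. Indeed, take $m=2$, $T_2=M$, $v=1$, $w_1=w_2$ and $f_2=\chi_F$ with $F\subset\{|T_1f_1|>\lambda\}$ bounded. Then (1) gives back $(R_{p_1})$.
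- **Every $v\in A_\infty$ is allowed** for the operators of [CO]. To our knowledge this is new even for $m=1$, $T=M$ and $p>1$. The hypothesis cannot be relaxed to $v^\theta\in A_\infty$ for any $0<\theta<1$ (Example 2).
- **Averages are allowed**, although $L^{p,\infty}$ is not normable for $p\le1$. This removes the loss in the Lorentz indices in the multiplier theorem of [CO] (Corollary D).
- **The constant is controlled on all of $A_{p_j}^{\mathcal R}$.**

A non-endpoint relative of Theorem B(1) is recorded in [LL]: weighted $L^p$ bounds imply sparse bounds with exponents greater than $1$. We do not use sparse domination.

## 2. Standard facts

Write $\langle f\rangle_Q$ for the average of $f$ over $Q$, and put
$$
w_Q=\exp\langle\log w\rangle_Q,\qquad [w]_{A_\infty}=\sup_Q\langle w\rangle_Q/w_Q .
$$
For a weight $\mu$, the operator $M_\mu$ and the classes $A_r(\mu)$ are defined using averages with respect to $\mu\,dx$.

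Implicit constants depend only on $n$, $m$, the exponents, $\varphi$, and upper bounds for the characteristics of the given weights. Every assertion that a weight belongs to a class is meant with this uniformity. We use the following known facts; see [GR, ST] for (F1) and (F2).

**(F1)** We have $A_q^{\mathcal R}\subset A_r$ for $r>q$. If $w\in A_\infty$, then $w$ is doubling, $\log w\in BMO$, and $w^s\in A_\infty$ for some $s>1$. There is $\theta>0$ with $w(E)/w(Q)\lesssim(|E|/|Q|)^\theta$ for $E\subset Q$. Weighted geometric means of $A_\infty$ weights are in $A_\infty$. Hence $\nu\in A_\infty$ and, by the John–Nirenberg inequality, $we^h\in A_\infty$ whenever $\|h\|_{BMO}$ is small enough.

**(F2)** Let $\mu\in A_\infty$ and $1<r<\infty$. If $\rho\in A_r(\mu)$, then $M_\mu$ is bounded on $L^r(\rho\mu)$, $\rho^{1-r'}\in A_{r'}(\mu)$, and $\rho\in A_{r-\varepsilon}(\mu)$ for some $\varepsilon>0$. If $0<M_\mu h<\infty$ a.e. and $s>1$, then $(M_\mu h)^{1/s}\in A_1(\mu)$, uniformly in $h$ (Coifman–Rochberg).

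**(F3)** [PR, §3] If $\mu,W\in A_\infty$, then $W/\mu\in A_r(\mu)$ for all large $r$. If $v\in A_\infty$ and $0<Mh_i<\infty$ a.e., then $v\prod_{i=1}^k(Mh_i)^{-2}\in A_\infty$, uniformly in $h_1,\dots,h_k$.

**(F4)** ([PR, §3], after [CMP2]) If $u,uV\in A_\infty$, then
$$
\|M_u\Phi/V\|_{L^{1,\infty}(uV)}\lesssim\int|\Phi|\,u .
$$

**(F5)** For $r>1$ the space $L^{r,\infty}$ is normable, so Minkowski's integral inequality holds in it up to a constant. Hölder's inequality holds, up to a constant, for weak spaces over a single measure.

## 3. Weak type implies domination by a maximal function

For a measurable set $X$ and $\Phi\ge0$, define
$$
M_\mu^X\Phi(x)=\sup\Big\{\frac1{\mu(Q)}\int_Q\Phi\mu:\ x\in Q,\ Q\cap X\ne\emptyset\Big\}.
$$
We omit $\mu$ when $\mu=1$. The following lemma adds one covering argument to the usual duality proof of Rubio de Francia's extrapolation theorem.

**Lemma 1.** *Let $\mu\in A_\infty$ and $\Phi,G\ge0$. Suppose that, for a nondecreasing $\psi$,*
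$$
\|G\|_{L^{1,\infty}(a\mu)}\le\psi([a]_{A_1(\mu)})\int\Phi\,a\mu\qquad\text{for all }a\in A_1(\mu).\tag{2}
$$
*Then for $1<r<\infty$ and $\rho\in A_r(\mu)$,*
$$
\|G\chi_X\|_{L^{r,\infty}(\rho\mu)}\lesssim_\psi\|M^X_\mu\Phi\|_{L^r(\rho\mu)},
$$
*uniformly over measurable sets $X$.*

*Proof.* Put $W=\rho\mu$. Let $F\subset X\cap\{G>\lambda\}$ be bounded and of positive measure. Choose $1<s<r'$ with $\rho^{1-r'}\in A_{r'/s}(\mu)$, and set
$$
a=\big(M_\mu(\rho^s\chi_F)\big)^{1/s}.
$$
By (F2),
$$
\|a\|_{L^{r'}(\rho^{1-r'}\mu)}\lesssim W(F)^{1/r'},\qquad [a]_{A_1(\mu)}\lesssim1.
$$
Also $a\ge\rho$ a.e. on $F$. So (2) gives $\lambda W(F)\lesssim\int\Phi\,a\mu$.

We claim that
$$
\int\Phi\,a\mu\lesssim\int (M_\mu^X\Phi)\,a\mu.\tag{3}
$$
For $t>0$, the set $\{a>t\}$ is a union of open cubes, each of which meets $F$. Let $K\subset\{a>t\}$ be compact. Vitali's lemma selects finitely many disjoint cubes $Q_i$ from this union with $K\subset\bigcup3Q_i$. Each $3Q_i$ meets $X$, so by doubling
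$$
\int_K\Phi\mu\le\sum_i\mu(3Q_i)\inf_{Q_i}M_\mu^X\Phi\lesssim\int_{\{a>t\}}(M_\mu^X\Phi)\,\mu .
$$
Take the supremum over $K$ and integrate in $t$. This proves (3).

By (3) and Hölder's inequality,
$$
\lambda W(F)\lesssim\|M_\mu^X\Phi\|_{L^r(W)}W(F)^{1/r'}.
$$
Divide by $W(F)^{1/r'}$ and take the supremum over $F$ and $\lambda$. ∎

We write $g\prec N$ if, for all $0<r<\infty$ and $W\in A_\infty$,
$$
W(\{g>\lambda\})\le C\int\min(1,N/\lambda)^r\,W\qquad(\lambda>0),\tag{4}
$$
where $C$ is independent of $\lambda$ and depends on $W$ only through a bound for $[W]_{A_\infty}$. The integral decreases with $r$, so it suffices to check (4) for large $r$.

**Proposition 2.** *Let the pairs $(f,g_z)$, $z\in Z$, satisfy $(R_q)$, and put $g=(\int_Zg_z^m\,d\sigma)^{1/m}$.*

(a) *If $q=1$, then $g\prec Mf$.*

(b) *If $u\in A_q^{\mathcal R}$ and $\|f\|_{L^{q,1}(u)}=1$, then there is $\Phi\ge0$ with $\int\Phi u=1$ and $g\prec(M_u\Phi)^{1/q}$.*

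*Proof.* We first arrange that $G=g_z^q$ satisfies (2) with $\mu=u$, uniformly in $z$. In case (a) this is the hypothesis, with $u=1$ and $\Phi=f$.

In case (b), let $E_t=\{f>t\}$ and $I=\{t>0:u(E_t)>0\}$, and define
$$
\Phi=\int_Iu(E_t)^{1/q-1}\chi_{E_t}\,dt .
$$
Then $\int\Phi u=1$. Jensen's inequality for the probability measure $u(E_t)^{1/q}dt$ shows that, for every weight $w$,
$$
\|f\|_{L^{q,1}(w)}^q\le\int_I\frac{w(E_t)}{u(E_t)}\,u(E_t)^{1/q}\,dt=\int\Phi w .\tag{5}
$$
If $a\in A_1(u)$ and $E\subset Q$, then
$$
\frac{(au)(Q)}{(au)(E)}\le[a]_{A_1(u)}\frac{u(Q)}{u(E)} .
$$
Hence $[au]_{A_q^{\mathcal R}}\le[u]_{A_q^{\mathcal R}}[a]_{A_1(u)}^{1/q}$. Now $(R_q)$ and (5), with $w=au$, give (2).

In both cases put $N=(M_u\Phi)^{1/q}$ and $X=\{N\le\lambda\}$. Then $M_u^X\Phi\le\min(N,\lambda)^q$. Given $W\in A_\infty$, take $r>\max(q,m)$ so large that $W/u\in A_{r/q}(u)$. Lemma 1 with exponent $r/q$ gives
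$$
\|g_z\chi_X\|_{L^{r,\infty}(W)}\lesssim\|\min(N,\lambda)\|_{L^r(W)} .
$$
By Minkowski's inequality in $L^{r/m,\infty}(W)$, the same bound holds for $g$. Therefore
$$
W(\{g>\lambda\})\le W(\{N>\lambda\})+C\lambda^{-r}\int\min(N,\lambda)^rW,
$$
which implies (4). ∎

## 4. Two mixed weak type inequalities

The first lemma replaces the extrapolation theorems used in [CMP2, CO].

**Lemma 3.** *If $g\prec N$, $u\in A_\infty$, $\log v\in BMO$ and $0<q<\infty$, then*
$$
\|g/v\|_{L^{q,\infty}(uv^q)}\lesssim\|N/v\|_{L^{q,\infty}(uv^q)} .
$$

*Proof.* Let $B$ be the norm on the right. We may multiply $g$ and $N$ by a common constant, so it suffices to show that $\int_{\{g>v\}}uv^q\lesssim B^q$.

Put $\kappa(t)=\min(t,1/t)^\varepsilon$ and
$$
W_\lambda=u\,\kappa(\lambda/v)=u\,e^{-\varepsilon|\log v-\log\lambda|}.
$$
The $BMO$ norm of $|\log v-\log\lambda|$ is at most $2\|\log v\|_{BMO}$. By (F1) we can fix $\varepsilon>0$ so that $W_\lambda\in A_\infty$ uniformly in $\lambda$.

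Note that $\int_0^v\lambda^{q-1}\kappa(\lambda/v)\,d\lambda=v^q/(q+\varepsilon)$. Apply (4) with $r=q+1$, and then substitute $\lambda=tv(x)$:
$$
\begin{aligned}
\int_{\{g>v\}}uv^q&\lesssim\int_0^\infty\lambda^qW_\lambda(\{g>\lambda\})\frac{d\lambda}\lambda\\
&\lesssim\int_0^\infty\kappa(t)\,t^q\int\min\Big(1,\frac N{tv}\Big)^{q+1}uv^q\,dx\,\frac{dt}t .
\end{aligned}
$$
The inner integral equals
$$
(q+1)\int_0^1s^q\,(uv^q)(\{N/v>st\})\,ds\le(q+1)t^{-q}B^q.
$$
Since $\int_0^\infty\kappa(t)\,dt/t=2/\varepsilon$, the lemma follows. ∎

**Proposition 4.** *If $1\le q<\infty$, $u\in A_q^{\mathcal R}$ and $v\in A_\infty$, then*
$$
\|Mf/v\|_{L^{q,\infty}(uv^q)}\lesssim\|f\|_{L^{q,1}(u)} .
$$

For $q=1$ this is the theorem of [LOP], from which we borrow the splitting into the families $\mathcal S_l$ below. The new point is that each $\mathcal S_l$ is a bounded union of families that are sparse for the measure $f\,dx$.

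*Proof.* By the usual shifted grids we may replace $M$ by a dyadic maximal operator $M^d$. By monotone convergence we may take $f\ge0$ bounded with compact support. By homogeneity it suffices to estimate $J=\int_{\{M^df>v\}}uv^q$.

Let $b=2^{n+1}$. Let $\mathcal Q_k$ be the family of maximal dyadic cubes with $\langle f\rangle_Q>b^k$, and let $\Omega_k$ be their union. For $Q\in\mathcal Q_k$ and every integer $L\ge1$,
$$
b^k<\langle f\rangle_Q\le2^nb^k,\qquad|Q\cap\Omega_{k+L}|\le2^nb^{-L}|Q|.\tag{6}
$$
In particular the families $\mathcal Q_k$ are disjoint. We have
$$
J\le\sum_kb^{(k+1)q}\sum_{Q\in\mathcal Q_k}u(Q\cap\{b^k\le v<b^{k+1}\}).
$$

For $l\in\mathbb Z$ let
$$
\mathcal S_l=\bigcup_k\{Q\in\mathcal Q_k:\ b^{k+l}\le v_Q<b^{k+l+1}\}.
$$
Suppose $Q\in\mathcal Q_k\cap\mathcal S_l$. On $Q\cap\{b^k\le v<b^{k+1}\}$ we have $|\log v-\langle\log v\rangle_Q|\ge(|l|-1)\log b$. By the John–Nirenberg inequality and (F1) for $u$, this set has $u$-measure $\lesssim e^{-c|l|}u(Q)$, for some $c>0$. Thus
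$$
J\lesssim\sum_le^{-c|l|}\sum_{Q\in\mathcal S_l}\langle f\rangle_Q^q\,u(Q).\tag{7}
$$

Since $v_Q\approx\langle v\rangle_Q$, we have, uniformly in $l$,
$$
\int_Qf\approx b^{-l}v(Q)\qquad(Q\in\mathcal S_l).\tag{8}
$$
Split $\mathcal S_l$ into $L$ families according to the residue of $k$ modulo $L$, and let $\mathcal S$ be one of them. For $Q\in\mathcal S\cap\mathcal Q_k$, let $P$ range over the maximal cubes of $\mathcal S$ strictly inside $Q$. These cubes are disjoint and lie in $\Omega_{k+L}$. By (8), (6) and (F1) for $v$,
$$
\sum_P\int_Pf\lesssim b^{-l}v(Q\cap\Omega_{k+L})\lesssim b^{-l}b^{-L\theta}v(Q)\lesssim b^{-L\theta}\int_Qf .
$$
Fix $L$, independently of $l$, so that the left side is at most $\frac12\int_Qf$.

The sets $D_Q=Q\setminus\bigcup P$, $Q\in\mathcal S$, are then pairwise disjoint, and $\int_Qf\le2\int_{D_Q}f$. With $E_t=\{f>t\}$,
$$
\langle f\rangle_Q\,u(Q)^{1/q}\le2\int_0^\infty\frac{|E_t\cap D_Q|}{|Q|}u(Q)^{1/q}dt\le2[u]_{A_q^{\mathcal R}}\int_0^\infty u(E_t\cap D_Q)^{1/q}dt .
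$$
Minkowski's inequality in $\ell^q(\mathcal S)$ gives
$$
\sum_{Q\in\mathcal S}\langle f\rangle_Q^qu(Q)\lesssim\|f\|_{L^{q,1}(u)}^q.
$$
Sum over the $L$ families and insert the result in (7). ∎

**Remark.** The hypothesis $uv^q\in A_\infty$ of [PR] implies $v\in A_\infty$. Indeed, choose $s>1$ with $(uv^q)^s\in A_\infty$ and put $r=q+1-1/s>q$. Then $u^{1-r'}\in A_\infty$, and $v$ is the geometric mean of $(uv^q)^s$ and $u^{1-r'}$ with exponents $1/(qs)$ and $(r-1)/q$.

The converse fails. On $\mathbb R$, with $q>1$, take $u=|x|^{q-1}\in A_q^{\mathcal R}\setminus A_q$ and $v=|x-1|^{-1/q}\in A_1$. Then $uv^q$ is not even locally integrable.

## 5. Proof of Theorem A

If some $f_j=0$ a.e., or some norm on the right is infinite, there is nothing to prove. So we may assume that $\|f_j\|_{L^{p_j,1}(w_j)}=1$ for all $j$. Put $g_j=(\int_Zg_{j,z}^m\,d\sigma)^{1/m}$. By Hölder's inequality,
$$
\int_Z\prod_jg_{j,z}\,d\sigma\le\prod_jg_j,
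$$
so it suffices to estimate $\prod_j g_j$.

**Case 1.** Put $\mu=\nu v^p\in A_\infty$ and $v_j=(\mu/w_j)^{1/p_j}$. Then
$$
\prod_jv_j=v,\qquad w_jv_j^{p_j}=\mu,\qquad\log v_j\in BMO .
$$
Proposition 2(b) gives $\Phi_j$ with $\int\Phi_jw_j=1$ and $g_j\prec(M_{w_j}\Phi_j)^{1/p_j}$. By Lemma 3 and (F4),
$$
\|g_j/v_j\|_{L^{p_j,\infty}(\mu)}\lesssim\big\|M_{w_j}\Phi_j/v_j^{p_j}\big\|_{L^{1,\infty}(\mu)}^{1/p_j}\lesssim1 .
$$
Hölder's inequality for weak spaces over the single measure $\mu$ finishes this case.

**Case 2.** Proposition 2(a) gives $g_j\prec Mf_j$. By Lemma 3 and Proposition 4, both with $v=1$, the pair $(f_j,g_j)$ satisfies $(R_q)$ for every $q\ge1$. If $\nu v^p\in A_\infty$, Case 1 now applies.

Suppose instead that $v\in A_\infty$, and let $G_j=M_{1/2}g_j\ge g_j$. For $w\in A_1$ the operator $M$ is bounded on $L^{2,\infty}(w)$, by interpolation. Therefore
$$
\|M_{1/2}g\|_{L^{1,\infty}(w)}\lesssim\|g\|_{L^{1,\infty}(w)}.\tag{9}
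$$
So $(f_j,G_j)$ satisfies $(R_1)$, and hence $G_j\prec Mf_j$. By Lemma 3 and Proposition 4,
$$
\|G_j/V\|_{L^{p_j,\infty}(w_jV^{p_j})}\lesssim1\qquad\text{for all }V\in A_\infty.\tag{10}
$$
In particular $G_j<\infty$ a.e. We may also assume $G_j>0$, since otherwise $g_j=0$ a.e.

We finish with the device of [LOPTT, LOPi, CO]. Put $G=\prod_jG_j$ and $V_j=vG_j/G$. By (F3), $V_j\in A_\infty$. On the set $Y_k=\{2^kv<G\le2^{k+1}v\}$, $k\ge0$, we have
$$
G_j>2^kV_j,\qquad v\le2^{(k+1)(m-1)}\prod_jV_j .
$$
Hölder's inequality and (10) give
$$
\int_{Y_k}\nu v^p\lesssim2^{k(m-1)p}\prod_j\Big(\int_{\{G_j>2^kV_j\}}w_jV_j^{p_j}\Big)^{p/p_j}\lesssim2^{-kp}.
$$
Summing over $k$, we get $\int_{\{G>v\}}\nu v^p\lesssim1$. Replacing $v$ by $tv$, $t>0$, completes the proof. ∎

## 6. Proofs of Theorem B and Corollary C

**Theorem B(1).** Suppose that $T$ satisfies $(R_1)$. By (9), so does $M_{1/2}T$. Proposition 2(a) then gives $M_{1/2}Tf\prec Mf$. Multiply (4) by $\lambda^{q-1}$ and integrate, with $r>q$. This proves (C) for every $0<q<\infty$. Since $|Tf|\le M_{1/2}Tf$ a.e., the third condition follows as well.

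Conversely, each of the last two conditions gives $\|Tf\|_{L^q(W)}\lesssim\|Mf\|_{L^q(W)}$ for some $q$ and all $W\in A_\infty$. The $A_\infty$ extrapolation theorem [CMP1] says that such a family of inequalities implies the same inequalities in $L^{1,\infty}(W)$, for all $W\in A_\infty$. (Apply it to bounded, compactly supported truncations of $|Tf|$.) Since $M$ satisfies $(R_1)$, so does $T$. ∎

**Theorem B(2).** Fix $u\in A_1$.

*Step 1: characteristic functions.* This step is from [CGS]. For $|E|>0$, the weight $w=u(M\chi_E)^{1-q}$ satisfies $[w]_{A_q^{\mathcal R}}\lesssim[u]_{A_1}^{1/q}$ by [CGS], and $w(E)=u(E)$. Hence
$$
u(\{|T\chi_E|>\lambda\})\le u(\{M\chi_E>\lambda\})+\lambda^{q-1}w(\{|T\chi_E|>\lambda\})\lesssim u(E)/\lambda .
$$
If $|E|=0$, then $T\chi_E=0$ a.e. As $u$ is arbitrary, the pairs $(\chi_E,|T\chi_E|)$ satisfy $(R_1)$. By Lemma 1,
$$
\|\chi_XT\chi_E\|_{L^{2,\infty}(u)}\lesssim\|M^X\chi_E\|_{L^2(u)}\lesssim u(E)^{1/2}\tag{11}
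$$
for every measurable $X$.

*Step 2: reduction.* By sublinearity we may take $f\ge0$. We may take its values rational, because Step 1 controls the error in approximating its finitely many values. By homogeneity we may then assume that $f$ takes values in $\{0,1,\dots,L\}$.

Fix $\lambda>0$ and let $X=\{Mf\le\lambda\}$, a nonempty closed set. Since $u(X^c)\lesssim\|f\|_{L^1(u)}/\lambda$, it suffices to prove
$$
\|\chi_XTf\|_{L^{2,\infty}(u)}\lesssim(\lambda\|f\|_{L^1(u)})^{1/2},\tag{12}
$$
with a constant independent of $L$. Write $f=h+b$, where $h=f\chi_X$.

*Step 3: the good part.* We have $h\le\lambda$ a.e. and $|Th|\le\int_0^\infty|T\chi_{\{h>t\}}|\,dt$, the integral being a finite sum. By (11), (F5) and Chebyshev's inequality,
$$
\|\chi_XTh\|_{L^{2,\infty}(u)}\lesssim\int_0^\lambda\big(\|f\|_{L^1(u)}/t\big)^{1/2}dt=2(\lambda\|f\|_{L^1(u)})^{1/2}.
$$

*Step 4: the bad part.* In the spirit of Moon [Mo], we replace $b$ by multiples of characteristic functions with the same local masses. Partition $X^c$ into Whitney cubes $P$, with $\operatorname{diam}P\le\operatorname{dist}(P,X)$.

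For each $P$ and each $c\in\{1,\dots,L\}$, split $P\cap\{f=c\}$ into $L$ pieces of equal measure, indexed modulo $L$. Put the pieces numbered $i+1,\dots,i+c$ into $E_i$. This defines bounded sets $E_1,\dots,E_L$ such that
$$
b=\sum_{i=1}^L\chi_{E_i},\qquad|E_i\cap P|=\frac1L\int_Pf\quad\text{for all }i,P.
$$

Suppose that a cube $Q$ meets $X$. Every $P$ that meets $Q$ has $\operatorname{diam}P\le\operatorname{diam}Q$, and so lies in $3Q$. Hence $L|E_i\cap Q|\le\int_{3Q}f$. As $3Q$ also meets $X$, it follows that
$$
M^X\chi_{E_i}\le\frac{3^n}L\min(Mf,\lambda).
$$
By sublinearity, (F5), (11) and the weak type $(1,1)$ of $M$,
$$
\|\chi_XTb\|_{L^{2,\infty}(u)}\lesssim\sum_{i=1}^L\|M^X\chi_{E_i}\|_{L^2(u)}\lesssim\|\min(Mf,\lambda)\|_{L^2(u)}\lesssim(\lambda\|f\|_{L^1(u)})^{1/2}.
$$
This proves (12). ∎

The hypothesis was used only for the weights $u(M\chi_E)^{1-q}$. So, for sublinear operators, the extrapolation theorem of [CGS] gives the weighted weak type $(1,1)$ on all simple functions of bounded support, with no approximability assumption.

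**Corollary C.** By Theorem B(2), each $T_j$ satisfies $(R_1)$ on simple functions. Given $f\in L_c^\infty$, choose simple $f_k\to f$ uniformly, with $|f_k|\le|f|$. By $(R_{q_j})$ with $w=1$, $T_j(f-f_k)\to0$ in measure. Along a subsequence, therefore, $|T_jf|\le\liminf_k|T_jf_k|$ a.e. Fatou's lemma gives $(R_1)$ on $L_c^\infty$, and Theorem A(2) applies. ∎

## 7. Examples and an application

In this section $n=1$.

**Example 1: for $q>1$, $(R_q)$ is strictly weaker than (C).** Let
$$
Tf=\int_0^\infty M\chi_{\{|f|>t\}}\,dt .
$$
By (F5), $T$ satisfies $(R_q)$ for every $q>1$. So Theorem A(1) applies to it whenever the corresponding exponent exceeds $1$.

Now let $f=\sum_{i=1}^K2^i\chi_{I_i}$, where $I_i=(i,i+2^{-i})$. Then $\|f\|_1=K$, while for $1<x<K$,
$$
Tf(x)\ge\sum_i2^{i-1}M\chi_{I_i}(x)\ge\frac12\sum_i\frac1{1+|x-i|}\gtrsim\log K .
$$
Thus $T$ is not of weak type $(1,1)$, and by Theorem B(1) it fails (C). Since $T(f+h)\le2(Tf+Th)$, the example also shows that Theorem B(2) fails for quasi-sublinear operators.

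**Example 2: the condition $v\in A_\infty$ cannot be relaxed to $v^\theta\in A_\infty$.** Fix $m\ge1$ and $0<\theta<1$, and let all $p_j=1$. Choose $0<\varepsilon<1$ with $\theta(1+(m-1)\varepsilon)<1$. Put
$$
w_1=1,\qquad w_j=|x|^{\varepsilon-1}\ \ (j\ge2),\qquad v=|x|^{-1-(m-1)\varepsilon}.
$$
Then all $w_j\in A_1$, $v^\theta\in A_1$, and $\nu v^{1/m}=|x|^{-1}$. For small $\delta>0$ let
$$
f_1=\delta^{-1}\chi_{(0,\delta)},\qquad f_j=x^{-\varepsilon}\chi_{(\delta,1)}\ \ (j\ge2).
$$
For $2\delta<x<1$, averaging over $(0,2x)$ gives
$$
\prod_jMf_j(x)\ge\mathcal M\vec f(x):=\sup_{Q\ni x}\prod_j\langle f_j\rangle_Q\ge4^{-m}v(x).
$$
Therefore
$$
\|\mathcal M\vec f/v\|_{L^{1/m,\infty}(\nu v^{1/m})}\ge4^{-m}\Big(\log\frac1{2\delta}\Big)^m,\qquad\prod_j\|f_j\|_{L^1(w_j)}=\Big(\log\frac1\delta\Big)^{m-1}.
$$
Letting $\delta\to0$, we see that (1) fails, even for the smaller operator $\mathcal M$.

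Conjecture 1.7 of [LOPi] asserts this inequality for $\mathcal M$ whenever $v^{1/m}\in A_\infty$ and $\vec w$ belongs to the multilinear class $A_{\vec1}$, which contains $A_1\times\dots\times A_1$. Taking $\theta=1/m$ disproves it for every $m\ge2$.

**Corollary D.** *Let $\tau$ be a complex Borel measure on $\mathbb R^m$, and let $B$ be the $m$-linear Fourier multiplier with symbol $\xi\mapsto\tau(\prod_j(-\infty,\xi_j])$. Let $1\le p_j<\infty$ and $w_j\in A_{p_j}^{\mathcal R}$, and suppose that $v\in A_\infty$ or $\nu v^p\in A_\infty$. Then, for Schwartz functions $f_j$,*
$$
\|B(f_1,\dots,f_m)/v\|_{L^{p,\infty}(\nu v^p)}\lesssim\|\tau\|\prod_j\|f_j\|_{L^{p_j,1}(w_j)} .
$$

*Proof.* Let $P_tf=(\chi_{[t,\infty)}\hat f)^\vee$. By Fubini's theorem,
$$
B(f_1,\dots,f_m)=\int\prod_jP_{t_j}f_j\,d\tau(t).
$$
We have $2|P_tf|\le|f|+|H(e^{-2\pi it\cdot}f)|$, where $H$ is the Hilbert transform. Since $H$ satisfies $(R_1)$ [GR], the operators $P_t$ satisfy $(R_1)$ uniformly in $t$. Apply Theorem A(2) with $\sigma=|\tau|/\|\tau\|$. ∎

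For $m=2$ and $v=1$, [CO] states this bound at $p_1=p_2=1$, and for general exponents on the spaces $L^{p_j,p_j/q_j}(w_j)$ with $1/q_1+1/q_2<1$. When $p\le1$, at least one of those spaces is strictly smaller than $L^{p_j,1}(w_j)$.
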